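\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rank}{rank}

\title[The complexity of Brownian motion tree models]{Maximum likelihood for Brownian motion tree models: hyperbolic Steiner trees and computational complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

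\begin{document}

\begin{abstract}
Brownian motion tree (BMT) models are Gaussian models for continuous traits that evolve on a phylogeny. We determine how well their maximum likelihood problem can be approximated in polynomial time. For a given tree on $n+1$ leaves, the optimal log-likelihood per trait can be found up to an additive error $\eps n$ for every fixed $\eps>0$, while error $n^{1-\delta}$ is NP-hard for every $\delta>0$. For a bounded number of traits there is a fully polynomial approximation scheme. When the tree is unknown, a minimum spanning tree has error less than $n\log 2$, and error $cn$ is NP-hard for some constant $c>0$. The approximation schemes come from an exact formula that turns maximum likelihood estimation into a Steiner tree problem in hyperbolic space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a Brownian motion tree (BMT) model, a real-valued trait receives an independent Gaussian increment along each edge of a phylogenetic tree and is observed only at the leaves. Felsenstein \cite{Fel73} formulated the maximum likelihood problem for these models in 1973, and later gave an iterative method for it \cite{Fel81}. The likelihood is not concave, so such methods need not find a global maximum.

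Throughout, a phylogenetic tree $\T$ has leaves $0,\dots,n$ with $n\ge2$ and no nodes of degree two. Leaf $0$ is the root. We write $E(\T)$ for the edges and $\Int(\T)$ for the internal nodes. For an edge $e$, let $g_e\in\{0,1\}^n$ indicate the leaves that $e$ separates from the root.

\begin{defn}
For $t\in\RR^{E(\T)}$ put $\Sigma_t=\sum_e t_e\,g_eg_e^\top$. The \emph{BMT model} $\M_\T^+$ consists of the positive definite matrices $\Sigma_t$ with all edge lengths $t_e\ge0$. The \emph{linear BMT model} $\M_\T$ consists of all positive definite matrices $\Sigma_t$.
\end{defn}

The first model is Felsenstein's, and the second is the one studied in \cite{CCMN,STZ}. Given $N$ independent traits with sample covariance matrix $S$, the likelihood of $\Sigma$ is proportional to $\exp(-\frac N2\Lambda(\Sigma|S))$, where
\[
\Lambda(\Sigma|S)=\log\det\Sigma+\tr(S\Sigma^{-1})-n .
\]
One wants to compute
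\[
\opt_\T(S)=\inf_{\Sigma\in\M_\T^+}\Lambda(\Sigma|S)\qquad\text{or}\qquad \opt(S)=\min_\T\opt_\T(S),
\]
according to whether the tree is given or unknown. A change of units shifts $\Lambda$ by a constant, so errors are measured additively. An error of $\eps n$ is a factor $e^{\eps/2}$ in the likelihood for each observed number.

Write $S$ as the Gram matrix of points $x_1,\dots,x_n\in\RR^r$, where we may take $r=\rank S\le N$. Put $x_0=0$ and $d_{ij}=|x_i-x_j|^2$. We always assume that the points are distinct. In statements about algorithms, $S$ is rational and $|S|$ is its bit length.

The difficulty of this problem has mostly been measured by the ML-degree, which counts complex critical points. It was computed for small trees in \cite{STZ,SUZ}, and Coons, Cox, Maraj and Nometa \cite{CCMN} proved that it equals $2^{n+1}-2n-3$ for star trees. A large degree does not by itself imply hardness. For instance, the reciprocal likelihood problem is convex, although its degree is also exponential for star trees \cite{Boege}. On the algorithmic side, Zwiernik, Uhler and Richards \cite{ZUR} analyze local search for large samples drawn from the model. Truell, H\"utter, Squires, Zwiernik and Uhler \cite{Truell} solve both problems exactly in polynomial time when $N=1$.

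Our main results settle the worst-case complexity for a general number of traits. The first concerns a given tree.

\begin{theorem}\label{thm:given}
\leavevmode
\begin{enumerate}
\item[(a)] There is a deterministic algorithm that, given $\T$, $S$ and a rational $0<\eps\le\frac12$, finds $\Sigma\in\M_\T^+$ with $\Lambda(\Sigma|S)\le\opt_\T(S)+\eps n$. It runs in time
\[
|S|^{O(1)}(1/\eps)^{O(r_0)},\qquad r_0=\min\{\rank S,\ \eps^{-2}\log n\}.
\]
\item[(b)] For every $\delta>0$, it is NP-hard to approximate $\opt_\T(S)$ within $n^{1-\delta}$. This holds even if $\T$ is binary and $S$ is positive definite with polynomially bounded numerators and denominators. The same is true for the optimum over $\M_\T$.
\end{enumerate}
\end{theorem}

The time in (a) is polynomial for each fixed $\eps$. If the number of traits is bounded, we may replace $\eps$ by $\eps/n$ and obtain error $\eps$ in time polynomial in $|S|$ and $1/\eps$.

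When the tree is unknown, the best possible error has order exactly $n$. A spanning tree on $\{0,\dots,n\}$ with edge lengths $d_{ij}$ defines a BMT covariance matrix: attach each species that is not a leaf by a new edge of length zero.

\begin{theorem}\label{thm:unknown}
\leavevmode
\begin{enumerate}
\item[(a)] The covariance matrix $\Sigma$ of a minimum spanning tree for the lengths $d_{ij}$ satisfies
\[
\Lambda(\Sigma|S)\le\opt(S)+n\log2-\log(n+1).
\]
This bound is attained for every $n$.
\item[(b)] There is a constant $c>0$ such that it is NP-hard to approximate $\opt(S)$ within $cn$.
\end{enumerate}
\end{theorem}

For discrete characters, tree search was proved NP-hard by Roch \cite{Roch} and by Chor and Tuller \cite{CT}. Roch's theorem is sometimes cited for BMT models \cite{Truell,ZUR}, but it does not treat them, and we know of no earlier hardness proof for Brownian motion. The closest analog of Theorem~\ref{thm:given} is due to Foroughmand-Araabi and Goliaei \cite{FG}. For the two-state symmetric model on a given tree, they find an approximation scheme and show that a fully polynomial one would imply $\mathrm{RP}=\mathrm{NP}$.

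Theorem~\ref{thm:given}(a) rests on a geometric description of the likelihood. Let $\HH=\{(m,y): m\in\RR^r,\ y>0\}$ be hyperbolic space, with distance $h$ given by
\[
\cosh h\big((m,y),(m',y')\big)=\frac{|m-m'|^2+y^2+y'^2}{2yy'} .
\]
The data points lie on its boundary. The renormalized distance from $(m,y)$ to $x_i$ is the Busemann function $\beta_i(m,y)=\log\big((|m-x_i|^2+y^2)/y\big)$.

A \emph{placement} $z$ of $\T$ assigns a point $z_v=(m_v,y_v)\in\HH$ to each internal node $v$. An edge $e=\{u,v\}$ between internal nodes has hyperbolic length $h_e=h(z_u,z_v)$, and we put $t_e(z)=2y_uy_v\sinh h_e$. For an edge $e=\{i,v\}$ at a leaf $i$, we put $h_e=\beta_i(z_v)$ and $t_e(z)=|m_v-x_i|^2+y_v^2$. Define
\[
\Phi_\T(z)=\sum_{e\in E(\T)}h_e+\sum_{v\in\Int(\T)}(\deg v-2)\log y_v .
\]

\begin{theorem}\label{thm:steiner}
For every $\T$ and $S$ we have $\opt_\T(S)=\inf_z\Phi_\T(z)$. Moreover, $\Lambda(\Sigma_{t(z)}|S)\le\Phi_\T(z)$ for every placement $z$.
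\end{theorem}

Thus the maximum likelihood tree is a shortest network in hyperbolic space, subject to a force that pulls its branch points toward the boundary. Steiner formulations are known for discrete characters when the ancestral states are optimized \cite{Alon}. In Theorem~\ref{thm:steiner} they are integrated out, and the extra coordinate $y_v$ records their uncertainty.

\subsection{Structure of the paper.} Section~\ref{sec:prelim} recalls two standard descriptions of the likelihood. We prove Theorem~\ref{thm:steiner} in Section~\ref{sec:steiner} and derive the algorithms in Section~\ref{sec:alg}. Sections~\ref{sec:hardgiven} and~\ref{sec:hardunknown} contain the hardness proofs for given and unknown trees. Section~\ref{sec:discussion} lists the questions that remain.

\section{The Likelihood of a Brownian Motion Tree Model}\label{sec:prelim}

If $S$ is positive definite, then $\Lambda(\Sigma|S)-\log\det S$ is twice the Kullback--Leibler divergence of $\mathcal N(0,S)$ from $\mathcal N(0,\Sigma)$. Hence
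\begin{equation}\label{eq:KL}
\Lambda(\Sigma|S)\ge\log\det S .
\end{equation}
This divergence does not increase when both quadratic forms are restricted to a subspace. In matrices of other sizes, the $n$ in the definition of $\Lambda$ is replaced by the size.

\subsection{Laplacians}
For $t>0$, let $L_t$ be the principal submatrix, indexed by $\Int(\T)$, of the Laplacian of $\T$ with edge weights $1/t_e$. We set $m_i=x_i$ at the leaves.

\begin{lemma}\label{lm:laplace}
For $t>0$ we have
\[
\det\Sigma_t=\det L_t\prod_et_e,\qquad
\tr(S\Sigma_t^{-1})=\min_{(m_v)_{v\in\Int(\T)}}\ \sum_{e=\{u,v\}}\frac{|m_u-m_v|^2}{t_e},
\]
and the minimizing $m_v$ lie in the convex hull of the $x_i$. For every $\Sigma\in\M_\T^+$ there are numbers $p_{ij}\ge0$, independent of $S$, with
\begin{equation}\label{eq:pd}
\tr(S\Sigma^{-1})=\sum_{0\le i<j\le n}p_{ij}d_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
The values of the trait at all non-root nodes form a Gaussian vector. Its concentration matrix is the weighted Laplacian of $\T$ with row and column $0$ removed, which has determinant $\prod_e t_e^{-1}$. The matrix $\Sigma_t^{-1}$ is the Schur complement of the block $L_t$. This gives both formulas. The minimizer is harmonic at the internal nodes, so it lies in the convex hull.

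A Schur complement of a Laplacian with nonnegative weights is again such a Laplacian. This gives \eqref{eq:pd} for $t>0$, and the case $t\ge0$ follows by continuity. The $p_{ij}$ are the coordinates used in \cite{SUZ}.
\end{proof}

\subsection{Pruning}
The next lemma is Felsenstein's pruning step \cite{Fel73}. It remains valid for negative edge lengths.

\begin{lemma}\label{lm:prune}
Let $\Sigma_t\in\M_\T$, and let $i,j$ be non-root leaves joined to a node $v$ of degree three by edges of lengths $t_i,t_j$. Then $V=t_i+t_j>0$. Delete $i$ and $j$, lengthen the edge above $v$ by $t_it_j/V$, and give the new leaf $v$ the data point $(t_jx_i+t_ix_j)/V$. The resulting covariance matrix $\Sigma'$ is positive definite, and the resulting Gram matrix $S'$ satisfies
\[
\Lambda(\Sigma_t|S)=\Big(\log V+\frac{d_{ij}}V-1\Big)+\Lambda(\Sigma'|S').
\]
The term in parentheses is at least $\log d_{ij}$, with equality if $V=d_{ij}$.
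\end{lemma}

\begin{proof}
Let $X\sim\mathcal N(0,\Sigma_t)$. The \emph{contrast} $X_i-X_j$ has variance $V$. It is uncorrelated with the other leaves and with $Y=(t_jX_i+t_iX_j)/V$. The vector formed by $Y$ and the other leaves has covariance $\Sigma'$. The substitution $(X_i,X_j)\mapsto(X_i-X_j,Y)$ has determinant one, so it preserves $\Lambda$.
\end{proof}

\section{Steiner Trees in Hyperbolic Space}\label{sec:steiner}

We first write $\Lambda$ as a minimum over the mean and covariance of the ancestral states. This is the free energy that underlies the EM algorithm \cite{NH}. Let $C$ be a positive definite matrix indexed by $\Int(\T)$, extended by zero to the leaves. For $e=\{u,v\}$ put
\[
A_e(m,C)=|m_u-m_v|^2+C_{uu}+C_{vv}-2C_{uv}>0,
\]
and define
\[
F(t,m,C)=\sum_e\Big(\log t_e+\frac{A_e(m,C)}{t_e}-1\Big)-\log\det C .
\]

\begin{lemma}\label{lm:free}
For $t>0$ we have $\Lambda(\Sigma_t|S)=\min_{m,C}F(t,m,C)$. The minimum is attained exactly when $C=L_t^{-1}$ and $m$ is as in Lemma~\ref{lm:laplace}.
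\end{lemma}

\begin{proof}
The terms involving $C$ add up to $\tr(L_tC)-\log\det C$. Their minimum is $\log\det L_t+\#\Int(\T)$, attained at $C=L_t^{-1}$. Now apply Lemma~\ref{lm:laplace} and $\#E(\T)=\#\Int(\T)+n$.
\end{proof}

Hyperbolic distance appears when we minimize in the opposite order.

\begin{lemma}\label{lm:partial}
For every placement $z=(m,y)$,
\[
\Phi_\T(z)=\inf\{F(t,m,C) : t>0,\ C_{vv}=y_v^2\text{ for all }v\in\Int(\T)\}.
\]
If adjacent internal nodes are placed at distinct points, the infimum is attained with $t=t(z)$.
\end{lemma}

\begin{proof}
The minimum over $t$ is attained at $t_e=A_e$, and it equals $\sum_e\log A_e-\log\det C$. For an edge $e=\{u,v\}$ between internal nodes, write $C_{uv}=\rho_ey_uy_v$. Then
\begin{equation}\label{eq:hadamard}
\det C\le\prod_vy_v^2\prod_{e\text{ internal}}(1-\rho_e^2).
\end{equation}
Indeed, order the internal nodes so that parents precede children. Then $\det C$ is the product of the conditional variances of each variable given its predecessors. Each of these is at most the conditional variance given the parent alone. For any choice of $\rho_e\in(-1,1)$, equality holds in \eqref{eq:hadamard} for the Gaussian Markov field on $\Int(\T)$ with these variances and edge correlations.

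We may therefore minimize over each $\rho_e$ separately. For an internal edge we have $A_e=2y_uy_v(\cosh h_e-\rho_e)$. The identity
\[
2(\cosh h-\rho)-e^h(1-\rho^2)=e^h(\rho-e^{-h})^2
\]
shows that
\[
\inf_{|\rho_e|<1}\log\frac{A_e}{1-\rho_e^2}=h_e+\log y_u+\log y_v .
\]
If $h_e>0$, the infimum is attained at $\rho_e=e^{-h_e}$, where $A_e=t_e(z)$. If $h_e=0$, it is approached as $\rho_e\to1$. For a leaf edge $e=\{i,v\}$ we have $A_e=t_e(z)$ and $\log A_e=h_e+\log y_v$. Summing over all edges and subtracting $2\sum_v\log y_v$ gives $\Phi_\T(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
By continuity, $\opt_\T(S)$ is the infimum over $t>0$. By Lemmas~\ref{lm:free} and~\ref{lm:partial}, both $\opt_\T(S)$ and $\inf\Phi_\T$ equal $\inf F$. The same lemmas give $\Lambda(\Sigma_{t(z)}|S)\le\Phi_\T(z)$ when adjacent nodes are placed at distinct points. The leaf edges of $t(z)$ are always positive, so $\Sigma_{t(z)}$ is always positive definite. The inequality therefore extends to all $z$ by continuity.
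\end{proof}

\begin{example}\label{ex:simplex}
Let $S=I+\one\one^\top$, so that the $x_i$ form a regular simplex with $d_{ij}=2$. Place the center of the star tree above the centroid, with $y^2=1/(n+1)$. Then every $t_e(z)$ equals $1$, and $\Phi_\T(z)=\log(n+1)=\log\det S$. By \eqref{eq:KL}, this is $\opt(S)$.
\end{example}

\begin{remark}
Suppose that $z$ minimizes $\Phi_\T$ and places adjacent nodes at distinct points. Then the matrix $C$ from Lemma~\ref{lm:partial} equals $L_{t(z)}^{-1}$. If leaves $i,j$ are adjacent to $u,v$, the Schur complement formula gives $p_{ij}=C_{uv}/(t_it_j)$. This equals $\prod_e e^{-h_e}$, where $e$ runs over the path from $i$ to $j$. So at such an optimum, the parameters of the path parametrization in \cite{Boege,CCMN} are $\theta_e=e^{-h_e}$.
\end{remark}

\section{Approximation Algorithms}\label{sec:alg}

\subsection{Minimum spanning trees}
We compare the data with the single-linkage ultrametric. Lauritzen, Uhler and Zwiernik \cite{LUZ} used single linkage in a similar way, as a dual feasible point for totally positive models.

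\begin{proof}[Proof of Theorem~\ref{thm:unknown}(a)]
Let $d_1\le\dots\le d_n$ be the edge lengths of a minimum spanning tree. Under its covariance matrix, the increments along these edges are independent with variances $d_k$. So its value of $\Lambda$ is $\sum_k\log d_k$.

Kruskal's algorithm merges two clusters at each length $d_k$. Form the binary dendrogram with all leaves at height zero and this merge at height $d_k/2$. The distance $u_{ij}$ between leaves $i,j$ in the dendrogram satisfies $u_{ij}\le d_{ij}$. Run Brownian motion down the dendrogram, with leaf values $Y_0,\dots,Y_n$, and let $U$ be the covariance matrix of $(Y_i-Y_0)_{i\ge1}$. The points with Gram matrix $U$ have squared distances $u_{ij}$.

Prune the dendrogram as in Lemma~\ref{lm:prune}. This produces $n$ independent contrasts and a final weighted mean. The linear map from $Y$ to these variables has determinant $\pm1$ and sends $\one$ to $(0,\dots,0,1)$. The same is true of $Y\mapsto(Y_1-Y_0,\dots,Y_n-Y_0,Y_0)$. Hence $\det U$ is the product of the variances of the contrasts.

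We claim that when a cluster of size $a$ has been pruned to one leaf whose parent has height $\tau$, the edge above it has length at least $\tau/a$. This is clear for $a=1$. Suppose that clusters of sizes $a$ and $b$ merge at height $\tau$, below a node of height $\tau'$. The new edge has length at least $\tau'-\tau+\tau/(a+b)\ge\tau'/(a+b)$, which proves the claim.

The contrast at this merge therefore has variance at least $\tau(a+b)/(ab)$. The product of the factors $(a+b)/(ab)$ telescopes to $n+1$, so $\det U\ge(n+1)2^{-n}\prod_kd_k$. For any tree $\T$ and any $\Sigma\in\M_\T^+$, equations \eqref{eq:pd} and \eqref{eq:KL} give
\[
\Lambda(\Sigma|S)\ge\Lambda(\Sigma|U)\ge\log\det U\ge\sum_k\log d_k-n\log2+\log(n+1).
\]
Example~\ref{ex:simplex} attains equality.
\end{proof}

In particular, $\opt_\T(S)$ is finite.

\subsection{An approximation scheme for a given tree}
We reduce the dimension of the data, restrict the nodes to a finite subset of $\HH$, and apply dynamic programming.

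\begin{lemma}\label{lm:distort}
Suppose that the squared distances of $S'$ satisfy $d_{ij}\le d'_{ij}\le(1+\eps)d_{ij}$. Then $\Lambda(\Sigma|S)\le\Lambda(\Sigma|S')$ for all $\Sigma\in\M_\T^+$, and $\opt_\T(S')\le\opt_\T(S)+\eps n$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:pd} gives the first inequality. It also gives $\Lambda((1+\eps)\Sigma|S')\le\Lambda(\Sigma|S)+n\log(1+\eps)$.
\end{proof}

The next lemma keeps the nodes away from the boundary of $\HH$. Let $d_{\min}$ and $d_{\max}$ be the extreme values of $d_{ij}$. For $0<\eps\le\frac12$ put
\[
t_{\min}=\eps d_{\min}/n,\qquad t_{\max}=t_{\min}(9d_{\max}/t_{\min})^n .
\]

\begin{lemma}\label{lm:raise}
There is a placement $z$ with $\Phi_\T(z)\le\opt_\T(S)+3\eps n$ such that every internal node satisfies
\[
\frac{t_{\min}}{n+1}\le y_v^2\le(n+1)t_{\max}\qquad\text{and}\qquad y_v^2\ge\eps\min_i|m_v-x_i|^2 .
\]
\end{lemma}

\begin{proof}
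Choose $t>0$ with $\Lambda(\Sigma_t|S)\le\opt_\T(S)+\eps n$. Rescaling $t$ optimally, we may assume that $\tr(S\Sigma_t^{-1})=n$. Then $\sum p_{ij}\le n/d_{\min}$ by \eqref{eq:pd}. Let $\Sigma_{\one}$ be the covariance matrix with all edge lengths one. A path in $\T$ has at most $n$ edges, so \eqref{eq:pd} also gives $\tr(\Sigma_{\one}\Sigma_t^{-1})\le n^2/d_{\min}$.

Add $t_{\min}$ to every edge length. The trace term of $\Lambda$ does not increase. By concavity, $\log\det\Sigma_t$ increases by at most $t_{\min}n^2/d_{\min}=\eps n$. The new vector, again called $t$, satisfies
\[
t_e\ge t_{\min},\qquad\tr(S\Sigma_t^{-1})\le n,\qquad\Lambda(\Sigma_t|S)\le\opt_\T(S)+2\eps n .
\]
Since $d_{\max}I\in\M_\T^+$, we have $\opt_\T(S)\le n\log d_{\max}$. It follows that $\det\Sigma_t\le(9d_{\max})^n$. On the other hand, $\Sigma_t\succeq t_{\min}I+(t_e-t_{\min})g_eg_e^\top$ for each edge $e$, so $\det\Sigma_t\ge t_{\min}^{n-1}t_e$. Thus $t_e\le t_{\max}$.

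Let $(m,C)$ be the minimizer from Lemma~\ref{lm:free}. We have $C_{vv}\ge1/(L_t)_{vv}\ge t_{\min}/(n+1)$. Also, $C_{vv}$ is the variance of the trait at $v$ given the leaves. It is at most the unconditional variance, which is at most $nt_{\max}$.

Put $\phi_v=\sqrt\eps\min_i|m_v-x_i|$. This vanishes at the leaves and satisfies $|\phi_u-\phi_v|\le\sqrt\eps\,|m_u-m_v|$. Since $\det(C+\phi\phi^\top)\ge\det C$, we obtain
\[
F(t,m,C+\phi\phi^\top)-F(t,m,C)\le\sum_{e=\{u,v\}}\frac{(\phi_u-\phi_v)^2}{t_e}\le\eps\tr(S\Sigma_t^{-1})\le\eps n .
\]
Take $y_v^2=C_{vv}+\phi_v^2$ and apply Lemma~\ref{lm:partial}. The upper bound on $y_v$ holds because $m_v$ lies in the convex hull of the data, so that $\phi_v^2\le d_{\max}\le t_{\max}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:given}(a)]
First compute rational points in $\RR^r$, with $r=O(r_0)$, whose squared distances lie between $d_{ij}$ and $(1+\eps)d_{ij}$. If $r_0=\rank S$, an approximate Cholesky factorization suffices. Otherwise we also use the deterministic Johnson--Lindenstrauss lemma \cite{EIO}. It maps $n+1$ points into dimension $O(\eps^{-2}\log n)$ with distortion $1+\eps$ in polynomial time. By Lemma~\ref{lm:distort}, replacing the data by these points costs at most $\eps n$.

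Take a geometric progression of rational heights $\hat y$, with ratio $1+\eps$, that covers the range of $y_v$ in Lemma~\ref{lm:raise}. It has polynomially many terms in $|S|$ and $1/\eps$. Let $Z\subset\HH$ consist of the points $(\hat m,\hat y)$ such that, for some $i$,
\[
\hat m\in x_i+\frac{\eps\hat y}{\lceil\sqrt r\,\rceil}\,\mathbb Z^r\qquad\text{and}\qquad|\hat m-x_i|\le\frac{2\hat y}{\sqrt\eps}.
\]
Comparing volumes shows that there are $(1/\eps)^{O(r)}$ such points for each $i$ and $\hat y$.

Let $z$ be the placement from Lemma~\ref{lm:raise}. Round $y_v$ up to the next height $\hat y$, and round $m_v$ to the lattice based at its nearest data point. This gives a point of $Z$ at hyperbolic distance at most $\log(\hat y/y_v)+|m_v-\hat m|/\hat y\le2\eps$ from $z_v$.

The functions $\beta_i$ and $\log y$ are $1$-Lipschitz on $\HH$. So $\Phi_\T$ is $(2\deg v-2)$-Lipschitz in $z_v$, and $\sum_v(2\deg v-2)\le4n$. Hence some placement in $Z$ has value at most $\opt_\T(S)+11\eps n$.

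Each of the at most $3n$ terms of $\Phi_\T$ depends on one node or on two adjacent nodes. We can therefore minimize over all placements in $Z$ by dynamic programming from the leaves to the root \cite{Sankoff}, with $O(n\,\#Z^2)$ evaluations. Computing each term to within $\eps/6$ costs a further $\eps n$.

For the resulting placement $\hat z$, round each $t_e(\hat z)$ up to a rational number by a factor of at most $1+\eps$. This increases $\Lambda$ by at most $\eps n$. By Theorem~\ref{thm:steiner}, the total error is at most $14\eps n$. Running the algorithm with $\eps/14$ finishes the proof.
\end{proof}

\section{Hardness for a Given Tree}\label{sec:hardgiven}

We reduce from \textsc{Max-Cut}, which is NP-hard \cite{GJS}. Write $\mc(H)$ for the size of a maximum cut of a graph $H$. Each vertex of $H$ will be represented by a clade with two equally good fits. The lower bounds in this section hold on $\M_\T$, and the matching upper bounds are attained in $\M_\T^+$. So one reduction serves for both models.

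\subsection{A clade with two optima}
For $s\in\RR$ define points of $\RR^4$ by
\[
a_s=(27-3s,\ 3s-3,\ 9+s,\ s+1),\qquad b_s=(27-3s,\ 3s-3,\ -9-s,\ -s-1).
\]
The \emph{gadget} is the rooted binary clade
\[
\Big(\big((a_3,a_{-3}),(b_3,b_{-3})\big),\ 0\Big),
\]
whose five leaves carry the indicated affinely independent points. Four pruning steps replace it by one leaf with some data point $\mu$. The four squared distances $d_{ij}$ that occur in these steps are
\[
720,\qquad720,\qquad|a_s-b_{s'}|^2,\qquad|w|^2 .
\]
Here $s,s'$ are real numbers, $w$ lies on the line through $a_s$ and $b_{s'}$, and $\mu\in\RR w$. Define the \emph{excess} by
\[
\zeta=\log\big(|a_s-b_{s'}|^2|w|^2/480^2\big).
\]
For $\sigma=\pm1$ let $\ell_\sigma$ be the line spanned by $(3,\sigma,0,0)$.

\begin{lemma}\label{lm:gadget}
\leavevmode
\begin{enumerate}
\item[(a)] We always have $\zeta\ge0$. If $\zeta$ is below an absolute constant, then $\mu$ is within distance $O(\sqrt\zeta\,|\mu|)$ of $\ell_1$ or $\ell_{-1}$.
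\item[(b)] For each $\sigma$ there are nonnegative edge lengths such that $\zeta=0$, $\mu=(9,3\sigma,0,0)$, and $V=d_{ij}$ in all four pruning steps. The edge above the gadget is lengthened by at most $270$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|a_s|^2=|b_s|^2=20(s^2-8s+41)$ and $\langle a_s,b_{s'}\rangle=16ss'-100(s+s')+656$. Expanding gives
\[
|a_s|^2|b_{s'}|^2-\langle a_s,b_{s'}\rangle^2=480^2+144(ss'-9)^2+6400(s-s')^2 .
\]
The left side is $|a_s\wedge b_{s'}|^2=|(a_s-b_{s'})\wedge w|^2$. Therefore
\[
480^2(e^\zeta-1)=144(ss'-9)^2+6400(s-s')^2+\langle a_s-b_{s'},w\rangle^2 .
\]
So $\zeta\ge0$. If $\zeta$ is small, then $s$ and $s'$ are both within $O(\sqrt\zeta)$ of $3\sigma$ for one sign $\sigma$. Moreover, $w$ is then within $O(\sqrt\zeta)$ of the point nearest to the origin on the line through $a_{3\sigma}$ and $b_{3\sigma}$. That point is $(18,6,0,0)$ for $\sigma=1$ and $(36,-12,0,0)$ for $\sigma=-1$. This proves (a).

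For (b), give length $0$ to the edges at $a_{3\sigma}$ and $b_{3\sigma}$, and length $720$ to the edges at $a_{-3\sigma}$ and $b_{-3\sigma}$. Choose the other lengths as follows.
\[
\begin{array}{c|ccc}
\sigma&\text{above each cherry}&\text{above their parent}&\text{at the point }0\\\hline
1&320&20&180\\
-1&80&1040&360
\end{array}
\]
For $\sigma=1$, the last two steps have $V=d_{ij}=640$ and $360$, and they end with $\mu=w/2$ and a lengthening of $90$. For $\sigma=-1$, they have $V=d_{ij}=160$ and $1440$, and they end with $\mu=w/4$ and a lengthening of $270$.
\end{proof}

\subsection{The reduction}
Let $H$ be a graph on $\{1,\dots,k\}$ with adjacency matrix $A$, where $k$ is large. Put
\[
\gamma=k^{-3},\qquad\eta=k^{-7},\qquad R=k^{\lceil20/\delta\rceil},\qquad o=(10,0,0,0).
\]
The point of $\ell_\sigma$ nearest to $o$ is $(9,3\sigma,0,0)$, at squared distance $10$.

Choose vectors $c_1,\dots,c_k$ with Gram matrix $I+\one\one^\top$. Choose linear isometries $J_1,\dots,J_k$ from $\RR^4$ into a space orthogonal to all the $c_i$, such that
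\[
\langle J_ix,J_jx'\rangle=-\gamma A_{ij}\,x_2x_2'\qquad(i\ne j).
\]
These exist, and have independent images, because $I-\gamma A$ is positive definite. A \emph{block} consists of $k$ gadgets, with the $i$th moved by the affine map $x\mapsto c_i+\eta J_i(x-o)$.

Take $R$ blocks in mutually orthogonal subspaces. Let $\T$ be any binary tree in which every gadget and every block is a clade, and let $S$ be the Gram matrix of the $n=5kR$ points. Then $S$ is positive definite. Its entries are bounded rational numbers with common denominator $k^{17}$.

Pruning commutes with affine maps. So pruning the gadgets of one block leaves the points $c_i+\eta J_iu_i$, where $u_i=\mu_i-o$. Their Gram matrix is $I+\one\one^\top+\eta^2G(u)$, with $G(u)_{ij}=\langle J_iu_i,J_ju_j\rangle$. Let $\xi_i$ be the second coordinate of $u_i$, and define
\[
q(u)=\tr\big((I+\one\one^\top)^{-1}G(u)\big)=\frac k{k+1}\sum_i|u_i|^2+\frac{2\gamma}{k+1}\sum_{ij\in E(H)}\xi_i\xi_j .
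\]
The minimum of $q$ over the $2^k$ choices $u_i=(-1,3\sigma_i,0,0)$ is
\begin{equation}\label{eq:qstar}
q^*=\frac{10k^2+18\gamma\big(\#E(H)-2\mc(H)\big)}{k+1}\le10k .
\end{equation}
Put $\lambda_0=k\log(\eta^8\,720^2\,480^2)+\log(k+1)$.

\begin{prop}\label{prop:given}
The infima of $\Lambda(\cdot|S)$ over $\M_\T^+$ and over $\M_\T$ both equal
\[
R\big(\lambda_0+\eta^2q^*+O(\eta^2k^{-5})\big).
\]
\end{prop}

\begin{proof}
\emph{Upper bound.} Choose signs $\sigma_i$ that attain $q^*$. In each gadget use $\eta^2$ times the lengths from Lemma~\ref{lm:gadget}(b). Choose the edge above each gadget so that it has length $1$ after pruning, which is possible since $270\eta^2\le1$. Give length $1$ to the edge above each block, and length $0$ to all remaining edges.

After the gadgets are pruned, the covariance matrix is block diagonal with blocks $I+\one\one^\top$. By Lemma~\ref{lm:prune}, this point of $\M_\T^+$ has value $R(\lambda_0+\eta^2q^*)$.

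\emph{Lower bound.} Let $\Sigma\in\M_\T$. Prune all gadgets and apply \eqref{eq:KL} to what remains. The pruned Gram matrix is block diagonal, and $\det(I+B)\ge1+\tr B$ for positive semidefinite $B$. Hence $\Lambda(\Sigma|S)$ is at least the sum, over the blocks, of $\lambda_0+W$, where
\[
W=\sum_i\zeta_i+\log\big(1+\eta^2q(u)\big).
\]
We must show that $W\ge\eta^2(q^*-O(k^{-5}))$, so we may assume that $W\le\eta^2q^*$.

Then each $\zeta_i\le10k\eta^2$ and $q(u)=O(k)$. Since $q(u)\ge\frac k{k+1}(1-\gamma)\sum_i|u_i|^2$, we also have $\sum_i|u_i|^2=O(k)$. By Lemma~\ref{lm:gadget}(a), each $\mu_i$ is within $O(\eta k)$ of a point $\mu_i'$ on some line $\ell_{\sigma_i}$. Put $u_i'=\mu_i'-o$. The quadratic form $q$ has bounded operator norm, so
\[
|q(u)-q(u')|=O(\sqrt k\cdot\eta k^{3/2})=O(k^{-5}).
\]

Let $\rho_i$ be the distance from $\mu_i'$ to $(9,3\sigma_i,0,0)$. Then $|u_i'|^2=10+\rho_i^2$ and $|\xi_i'-3\sigma_i|\le\rho_i$. Consequently,
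\[
\sum_{ij\in E(H)}\xi_i'\xi_j'\ge9\sum_{ij\in E(H)}\sigma_i\sigma_j-3k\sum_i\rho_i-\frac k2\sum_i\rho_i^2,
\]
and so
\[
q(u')\ge q^*+\frac k{k+1}\sum_i\big((1-\gamma)\rho_i^2-6\gamma\rho_i\big)\ge q^*-18\gamma^2k=q^*-18k^{-5}.
\]
Finally, $W\ge\eta^2q(u)-O(\eta^4k^2)\ge\eta^2(q^*-O(k^{-5}))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:given}(b)]
The instance has size polynomial in $k$, and
\[
n^{1-\delta}\le5kR\cdot R^{-\delta}\le5R\eta^2k^{-5}.
\]
By Proposition~\ref{prop:given}, an approximation of either optimum within $n^{1-\delta}$ determines $q^*$ up to $O(k^{-5})$. By \eqref{eq:qstar}, a change of $\mc(H)$ by one changes $q^*$ by at least $18k^{-4}$. So for large $k$ the approximation determines $\mc(H)$.
\end{proof}

\section{Hardness for an Unknown Tree}\label{sec:hardunknown}

We now take $S$ close to the identity, where maximum likelihood resembles least squares. Least-squares fitting of trees is NP-hard \cite{Day,KM}, and an expansion near independence is also used for discrete characters in \cite{FG}. To get a gap of order $n$, we need a perturbation of constant size, together with an estimate that holds on every tree.

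\subsection{The instance}
Let $H$ be a triangle-free cubic graph with $n$ edges, and identify its edges with the leaves $1,\dots,n$. Let $G$ be the line graph of $H$, which is $4$-regular. Define
\[
M_{ij}=\begin{cases}1&\text{if $i,j$ are adjacent in $G$,}\\-4&\text{if $i,j$ are at distance two in $G$,}\\0&\text{otherwise,}\end{cases}\qquad S=I+\eps M .
\]
Each row of $M$ has at most $12$ nonzero entries, and $\|M\|\le36$.

For any graph, let $\cl$ be the largest number of edges in a vertex-disjoint union of its cliques.

\begin{lemma}\label{lm:cliques}
We have $\cl(G)=\mc(H)$.
\end{lemma}

\begin{proof}
As $H$ is triangle-free, a clique of $G$ is a set of edges at one vertex of $H$. Orienting these edges toward that vertex shows that $\cl(G)$ is the maximum of $\sum_v\binom{d_v}2$ over orientations of $H$, where $d_v$ is the in-degree.

For a vertex set $B$, the sum $\sum_{v\in B}(2d_v-3)$ counts the edges entering $B$ minus those leaving it. For $B=\{v:d_v\ge2\}$ this sum equals $\sum_v\binom{d_v}2$, so $\cl(G)\le\mc(H)$. Conversely, orient all edges of a maximum cut into one side $B$, and use $\binom d2\ge2d-3$.
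\end{proof}

Call symmetric numbers $(U_{ij})_{i\ne j}$ \emph{ultrametric} if $U_{ij}\ge\min(U_{ih},U_{hj})$ for all distinct $i,j,h$.

\begin{lemma}\label{lm:ultra}
Let $U\ge0$ be ultrametric on a set $P$ of vertices of $G$. Let $\mathcal P$ be the set of unordered pairs in $P$ with $M_{ij}\ne0$. Then
\[
\sum_{ij\in\mathcal P}(2M_{ij}U_{ij}-U_{ij}^2)\le\cl(G[P]).
\]
\end{lemma}

\begin{proof}
The left side equals $2\int_0^\infty\sum_{ij\in\mathcal P,\ U_{ij}>s}(M_{ij}-s)\,ds$. The integrand is nonpositive for $s\ge1$.

For $s<1$, the pairs with $U_{ij}>s$ are the pairs within the classes of a partition of $P$. Suppose that $a$ of them are adjacent in $G$ and $b$ of them are at distance two. The integrand is then at most $(1-s)(a-4b)$.

Delete one endpoint of each of these $b$ pairs. At least $a-4b$ edges within classes survive. They form a graph with no induced path on three vertices, that is, a disjoint union of cliques. So $a-4b\le\cl(G[P])$. Integrating over $0\le s\le1$ gives the claim.
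\end{proof}

\subsection{Localizing the likelihood}
Fix an integer $k\ge2$. Constants implied by $O(\cdot)$ are absolute, and those implied by $O_k(\cdot)$ may depend on $k$.

For a set $P$ of non-root leaves, let $V_P$ be the space of vectors supported on $P$ with coordinate sum zero. Write $\Sigma_P$ and $M_P$ for the compressions of $\Sigma$ and $M$ to $V_P$. Put
\[
\Psi_P=\Lambda(\Sigma_P|I+\eps M_P)-\eps\tr M_P .
\]

\begin{lemma}\label{lm:groups}
Let $n\ge k$, $0<\eps\le1/72$ and $\Sigma\in\M_\T^+$. The non-root leaves can be partitioned into sets $P$ with $k\le\#P<3k$ such that
\[
\Lambda(\Sigma|S)\ge\sum_P\Psi_P-O(\eps^2n/k).
\]
\end{lemma}

\begin{proof}
Inserting edges of length zero, we may assume that $\T$ is binary. While at least $3k$ leaves remain, choose a lowest node with at least $k$ remaining leaves below it. Remove these leaves, of which there are fewer than $2k$, as one set $P$. The leaves left at the end form the last set.

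Paths within a removed set use only edges below the chosen node, and paths between the leaves that remain use none of these edges. So the sets span edge-disjoint subtrees.

A linear form in $V_P$ depends only on the increments along the subtree spanned by $P$. Therefore the compression $\Sigma_V$ of $\Sigma$ to $V=\bigoplus_PV_P$ is block diagonal. Since restriction does not increase the Kullback--Leibler divergence,
\[
\Lambda(\Sigma|S)\ge\sum_P\Lambda(\Sigma_P|I+\eps M_P)+\log\det S-\log\det S_V .
\]
The ratio $\det S/\det S_V$ is the determinant of a Schur complement on $V^\perp$. This has the form $I+\eps M_{V^\perp}+O(\eps^2)$ in operator norm, and $\dim V^\perp\le n/k$. So its logarithmic determinant is $\eps\tr M_{V^\perp}+O(\eps^2n/k)$. To finish, note that $\tr M_{V^\perp}+\sum_P\tr M_P=\tr M=0$.
\end{proof}

\begin{lemma}\label{lm:local}
If $\eps$ is small enough in terms of $k$, then for every $\Sigma\in\M_\T^+$ and every $P$ with $k\le\#P<3k$,
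\[
\Psi_P\ge-\eps^2\big(\cl(G[P])+O(\sqrt k)\big).
\]
\end{lemma}

\begin{proof}
\textbf{Part 1: reduction to least squares.} We may assume that $\Psi_P<0$. If $\kappa_j$ are the eigenvalues of $\Sigma_P^{-1}$, then
\[
\Psi_P=\sum_j(\kappa_j-1-\log\kappa_j)+\eps\tr\big(M_P(\Sigma_P^{-1}-I)\big).
\]
Put $x=\max_j|\kappa_j-1|$. The sum is at least $\frac14\min(x,x^2)$, and the last term is at least $-108k\eps x$. For small $\eps$ this forces $x\le432k\eps$. Hence $\Sigma_P=I+\eps D$ with $\|D\|=O_k(1)$.

Regard $D$ as a symmetric matrix indexed by $P$ with zero row sums. Taylor expansion gives
\[
\Psi_P=\eps^2Q+O_k(\eps^3),\qquad Q=\tfrac12\|D\|_F^2-\sum_{i,j\in P}M_{ij}D_{ij}.
\]
Take $\eps$ so small that the error term is at most $\eps^2$ in absolute value. It remains to show that $Q\ge-\cl(G[P])-O(\sqrt k)$. We may assume that $Q<0$, and then Cauchy--Schwarz gives $\|D\|_F^2=O(k)$.

\textbf{Part 2: $D$ is close to a nonnegative ultrametric.} Averaging over pairs of distinct elements of $P$, we find $l\ne l'$ with
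\[
\sum_i(D_{il}^2+D_{il'}^2)+kD_{ll'}^2=O(1).
\]
Put $\rho_i=|D_{il}|+|D_{il'}|+|D_{ll'}|$, so that $\sum_i\rho_i^2=O(1)$.

For distinct $i,j\in P\setminus\{l\}$ put $U_{ij}=D_{ij}-D_{il}-D_{jl}$. For $X\sim\mathcal N(0,\Sigma)$ we have
\[
\operatorname{Cov}(X_i-X_l,X_j-X_l)=1+\eps(U_{ij}+D_{ll}).
\]
The left side is the length of the common part of the paths from $l$ to $i$ and from $l$ to $j$. Since the edge lengths are nonnegative, $U$ is ultrametric.

Let $P'=P\setminus\{l,l'\}$. For distinct $i,j\in P'$ we have $U_{ij}\ge\min(U_{il'},U_{jl'})\ge-\rho_i-\rho_j$. So $U^+=\max(U,0)$ is a nonnegative ultrametric on $P'$, and
\[
|U^+_{ij}-D_{ij}|\le2(\rho_i+\rho_j).
\]

\textbf{Part 3: the estimate.} Let $\mathcal P$ be the set of pairs in $P'$ with $M_{ij}\ne0$. Each index occurs in at most $12$ of them, so $\sum_{\mathcal P}(U_{ij}^+-D_{ij})^2=O(1)$.

The diagonal entries and the pairs with $M_{ij}=0$ contribute nonnegative amounts to $Q$. At most $24$ further pairs contain $l$ or $l'$, and each contributes at least $-16$. Therefore
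\[
Q\ge\sum_{\mathcal P}(D_{ij}^2-2M_{ij}D_{ij})-O(1)\ge\sum_{\mathcal P}\big((U^+_{ij})^2-2M_{ij}U^+_{ij}\big)-O(\sqrt k).
\]
The second step uses Cauchy--Schwarz and $\sum_{\mathcal P}(D_{ij}-M_{ij})^2=O(k)$. Lemma~\ref{lm:ultra} completes the proof.
\end{proof}

\begin{prop}\label{prop:unknown}
For each $k\ge2$ there is a rational $\eps>0$ such that every triangle-free cubic graph $H$ with $n\ge k$ edges satisfies
\[
\opt(I+\eps M)=-\eps^2\big(\mc(H)+O(n/\sqrt k)\big).
\]
\end{prop}

\begin{proof}
The lower bound follows from Lemmas~\ref{lm:cliques}, \ref{lm:groups} and~\ref{lm:local}, since $\sum_P\cl(G[P])\le\cl(G)$.

For the upper bound, let $A$ be the adjacency matrix of a disjoint union of cliques of $G$ with $\cl(G)$ edges. Then $\Sigma=I+\eps A$ is a BMT covariance matrix. Indeed, make each clique with at least two vertices a clade below an edge of length $\eps$, with leaf edges of length $1-\eps$. Give the other non-root leaves edges of length $1$, and all remaining edges length $0$.

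The matrix $\Sigma$ is block diagonal and agrees with $S$ on its blocks, so $\tr(S\Sigma^{-1})=n$. Thus $\Lambda(\Sigma|S)=\log\det\Sigma=-\eps^2\cl(G)+O(\eps^3n)$. Take $\eps\le1/\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}(b)]
\textsc{Max-Cut} is APX-hard on cubic graphs \cite{AK}. A maximum cut contains at least half of the edges. Hence there is $c_0>0$ such that approximating $\mc(H_0)$ within $c_0\#E(H_0)$ is NP-hard for cubic graphs $H_0$.

Replace each edge $uv$ of $H_0$ by a copy of $K_{3,3}$ with one edge $ab$ removed, together with the edges $ua$ and $bv$. All ten of these edges can be cut if $u$ and $v$ are on different sides. Otherwise the maximum is nine. The new graph $H$ is cubic and triangle-free, with $n=10\,\#E(H_0)$ edges and $\mc(H)=\mc(H_0)+9\,\#E(H_0)$.

Fix $k$ so large that the term $O(n/\sqrt k)$ in Proposition~\ref{prop:unknown} is at most $c_0n/20$ in absolute value, and fix the corresponding $\eps$. An approximation of $\opt(I+\eps M)$ within $\eps^2c_0n/20$ then gives $\mc(H_0)$ within $c_0\#E(H_0)$. So $c=\eps^2c_0/20$ works.
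\end{proof}

\begin{remark}
By Lemma~\ref{lm:distort} and the Johnson--Lindenstrauss lemma, Theorem~\ref{thm:unknown}(b) remains true, with a smaller $c$, for matrices $S$ of rank $O(\log n)$.
\end{remark}

\section{Discussion}\label{sec:discussion}

We have shown that maximum likelihood estimation in BMT models is NP-hard, whether or not the tree is known. Assuming $\mathrm P\ne\mathrm{NP}$, the best additive error achievable in polynomial time has exponent one in $n$ in both cases. The two problems differ in the constant: it can be made arbitrarily small for a given tree, but not for an unknown one. These are worst-case statements. They are consistent with the success of local search on large samples drawn from the model \cite{ZUR}.

Three questions remain. First, our algorithms use the nonnegativity of the $p_{ij}$, which can fail on the linear model $\M_\T$. For that model we prove hardness but give no approximation scheme.

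Second, the best constant for an unknown tree lies between $c$ and $\log2$. The bound $n\log2-\log(n+1)$ plays the role of the Steiner ratio for $\Phi_\T$, so algorithms that improve on spanning trees for Steiner problems are natural candidates for lowering it.

Third, we do not know the complexity of tree search for a bounded number of traits. One trait is easy \cite{Truell}, and $O(\log n)$ traits are hard to approximate. For two traits, Theorem~\ref{thm:steiner} turns the question into one about networks in hyperbolic three-space.

\begin{thebibliography}{99}

\bibitem{AK} P. Alimonti and V. Kann, Some APX-completeness results for cubic graphs, \emph{Theoret. Comput. Sci.} 237 (2000), 123--134.

\bibitem{Alon} N. Alon, B. Chor, F. Pardi and A. Rapoport, Approximate maximum parsimony and ancestral maximum likelihood, \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.} 7 (2010), 183--187.

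\bibitem{Boege} T. Boege, J. I. Coons, C. Eur, A. Maraj and F. R\"ottger, Reciprocal maximum likelihood degrees of Brownian motion tree models, \emph{Le Matematiche} 76 (2021); arXiv:2009.11849.

\bibitem{CT} B. Chor and T. Tuller, Finding a maximum likelihood tree is hard, \emph{J. ACM} 53 (2006), 722--744.

\bibitem{CCMN} J. I. Coons, S. Cox, A. Maraj and I. Nometa, Maximum likelihood degrees of Brownian motion tree models: star trees and root invariance, arXiv preprint, 2024.

\bibitem{Day} W. H. E. Day, Computational complexity of inferring phylogenies from dissimilarity matrices, \emph{Bull. Math. Biol.} 49 (1987), 461--467.

\bibitem{EIO} L. Engebretsen, P. Indyk and R. O'Donnell, Derandomized dimensionality reduction with applications, \emph{Proc. 13th ACM--SIAM Symposium on Discrete Algorithms} (2002), 705--712.

\bibitem{Fel73} J. Felsenstein, Maximum-likelihood estimation of evolutionary trees from continuous characters, \emph{Amer. J. Hum. Genet.} 25 (1973), 471--492.

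\bibitem{Fel81} J. Felsenstein, Evolutionary trees from gene frequencies and quantitative characters: finding maximum likelihood estimates, \emph{Evolution} 35 (1981), 1229--1242.

\bibitem{FG} M.-H. Foroughmand-Araabi and S. Goliaei, Small maximum likelihood on fixed Cavender--Farris--Neyman trees: an approximation scheme and limits to fully polynomial approximation, arXiv:2611.15784, 2026.

\bibitem{GJS} M. R. Garey, D. S. Johnson and L. Stockmeyer, Some simplified NP-complete graph problems, \emph{Theoret. Comput. Sci.} 1 (1976), 237--267.

\bibitem{KM} M. K\v{r}iv\'anek and J. Mor\'avek, NP-hard problems in hierarchical-tree clustering, \emph{Acta Inform.} 23 (1986), 311--323.

\bibitem{LUZ} S. Lauritzen, C. Uhler and P. Zwiernik, Maximum likelihood estimation in Gaussian models under total positivity, \emph{Ann. Statist.} 47 (2019), 1835--1863.

\bibitem{NH} R. M. Neal and G. E. Hinton, A view of the EM algorithm that justifies incremental, sparse, and other variants, in \emph{Learning in Graphical Models}, Kluwer, 1998, 355--368.

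\bibitem{Roch} S. Roch, A short proof that phylogenetic tree reconstruction by maximum likelihood is hard, \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.} 3 (2006), 92--94.

\bibitem{Sankoff} D. Sankoff, Minimal mutation trees of sequences, \emph{SIAM J. Appl. Math.} 28 (1975), 35--42.

\bibitem{STZ} B. Sturmfels, S. Timme and P. Zwiernik, Estimating linear covariance models with numerical nonlinear algebra, \emph{Algebr. Stat.} 11 (2020), 31--52.

\bibitem{SUZ} B. Sturmfels, C. Uhler and P. Zwiernik, Brownian motion tree models are toric, \emph{Kybernetika} 56 (2020), 1154--1175.

\bibitem{Truell} M. Truell, J.-C. H\"utter, C. Squires, P. Zwiernik and C. Uhler, Maximum likelihood estimation for Brownian motion tree models based on one sample, arXiv:2112.00816, 2021.

\bibitem{ZUR} P. Zwiernik, C. Uhler and D. Richards, Maximum likelihood estimation for linear Gaussian covariance models, \emph{J. R. Stat. Soc. Ser. B} 79 (2017), 1269--1292.

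\end{thebibliography}

\end{document}
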